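# Every finite group is a retract of a group with the order type of a metabelian group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two finite groups have the same *order type* if they have the same number of elements of each order. Thompson asked whether the order type determines solvability, and Piwek and Müller gave counterexamples involving $\mathrm{PSL}_2(7)$. We prove that for every finite group $N$, some split extension of a metabelian group by $N$ has the order type of a metabelian group. We also give a counterexample of order $1\,354\,752$, which is 168 times smaller than the smallest previously known. The proofs use neither computers nor the classification of finite simple groups.

## 1. Introduction

All groups whose element orders we count are finite. The *order type* of $G$ is the function $o_G$, where $o_G(n)$ is the number of elements of order $n$. In 1987 Thompson asked whether a group with the order type of a solvable group must be solvable [1, Problem 12.37].

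**Previous results.** Piwek [3] gave the first counterexample, of order $2^{365}\cdot3^{105}\cdot7^{104}$. Müller [2] reduced the order to $2^{13}\cdot3^4\cdot7^3=227\,598\,336$. To my knowledge these are the best results to date; see also the recent survey [5].

Both examples rest on computer calculations. In both, the only nonabelian composition factor is $\mathrm{PSL}_2(7)$, and the solvable group has a direct factor $\mathrm{A\Gamma L}_1(8)$ of derived length 3. Piwek's search among direct products of small groups found no example for $A_5$.

**New results.** The first theorem shows that any group can take the place of $\mathrm{PSL}_2(7)$, and that the solvable group can be metabelian.

**Theorem A.** *For every finite group $N$ there are finite metabelian groups $G$ and $R$, and an action of $N$ on $R$, such that $G$ and $R\rtimes N$ have the same order type.*

The second theorem improves Müller's bound.

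**Theorem B.** *There are a solvable group and a nonsolvable group of order $2^{10}\cdot3^3\cdot7^2=1\,354\,752$ with the same order type.*

Theorem A has the following immediate consequences.

* Every finite list of nonabelian simple groups is the list of nonabelian composition factors of a group with the order type of a metabelian group.
* Solvable groups with the order type of a metabelian group have unbounded Fitting height.
* For any $N_1,\dots,N_k$ there are groups $R_i\rtimes N_i$, with $R_i$ metabelian, that all have the same order type. Indeed, apply Theorem A to each $N_i$, and take the direct product of the $i$-th extension with $\prod_{j\ne i}G_j$.

For nonsolvable $N$, the group $G$ in Theorem A cannot be abelian, or even supersolvable. To see this, suppose $o_G=o_H$ and $G$ has a normal Sylow $p$-subgroup. Counting $p$-elements shows that $H$ has one too, and the two quotients have the same order type. So if $G$ has a Sylow tower, then $H$ is solvable. In particular, derived length 2 is optimal.

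I do not claim that the order in Theorem B is minimal, or that the action in Theorem A can be made trivial.

Theorem B is proved in Section 3. Theorem A is proved in two stages. Sections 5 and 6 construct two groups with equally many $\tau'$-elements for every set of primes $\tau$. Section 4 supplies metabelian direct factors that remove the remaining differences.

## 2. Notation and counting

We write $|x|$ for the order of an element and $v_\ell$ for the $\ell$-adic valuation. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. A *$\tau'$-element* is an element whose order is divisible by no prime in $\tau$.

For a subset $S$ of a group, put
$$e_S(n)=\#\{x\in S:x^n=1\}.$$
As in [3], we use that $o_G=o_H$ if and only if $e_G=e_H$, and that $e_{G\times H}=e_Ge_H$. If both exponents divide $m$, it suffices to compare $e_G$ and $e_H$ on the divisors of $m$.

The *fibre product* of surjections $\chi_i:Z_i\to K$ is the subgroup of $\prod Z_i$ on which all the $\chi_i$ agree. Its fibre over $k\in K$ is $\prod\chi_i^{-1}(k)$. It is metabelian if all the $Z_i$ are.

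Let $K$ act on a finite abelian group $V$ with Sylow subgroups $V_q$. If $k\in K$ and $k^n=1$, then in $V\rtimes K$ we have
$$e_{Vk}(n)=\prod_q\bigl|\ker(1+k+\dots+k^{n-1}:V_q\to V_q)\bigr|.\tag{1}$$
For $q\nmid n$, the factor at $q$ equals $|V_q:C_{V_q}(k)|$. Hence, if $k$ is a $\tau'$-element, the number of $\tau'$-elements in the coset $Vk$ is
$$|V|\prod_{q\in\tau}|C_{V_q}(k)|^{-1}.\tag{2}$$

For a positive integer $D$, define the multiplicative group
$$\mathcal U_D=\{x\in\mathbb Q_{>0}: v_\ell(x-1)\ge v_\ell(D)\text{ for all primes }\ell\mid D\}.$$
Its elements are the quotients of positive integers congruent to $1$ modulo $D$. We have $\mathcal U_1=\mathbb Q_{>0}$ and
$$\mathcal U_D\,\mathcal U_{D'}=\mathcal U_{\gcd(D,D')}.\tag{3}$$
For the nontrivial inclusion, let $x$ lie in the right side. By weak approximation, choose $x_1\in\mathbb Q_{>0}$ which, for each prime $\ell\mid DD'$, is $\ell$-adically very close to $1$ if $v_\ell(D)\ge v_\ell(D')$, and very close to $x$ otherwise. Then $x_1\in\mathcal U_D$ and $x/x_1\in\mathcal U_{D'}$.

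## 3. Proof of Theorem B

Let $F=C_7\rtimes C_3$ be the nonabelian group of order 21, and let $A=\mathrm{A\Gamma L}_1(8)=\mathbb F_8\rtimes F$. Like Müller, we put $A$ on the solvable side and $\mathrm{PGL}_2(7)$ on the other. Their order types are as follows.

| element order | 1 | 2 | 3 | 4 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $A$ | 1 | 7 | 56 | 0 | 56 | 48 | 0 |
| $\mathrm{PGL}_2(7)$ | 1 | 49 | 56 | 42 | 56 | 48 | 84 |

The first row follows from (1): in $F$, the 6 elements of order 7 fix only $0\in\mathbb F_8$, and the 14 elements of order 3 each fix two vectors. The second row follows from the standard partition of $\mathrm{PGL}_2(7)$ into 8 cyclic subgroups of order 7, 28 of order 6 and 21 of order 8.

Put $r(n)=0,\frac14,\frac12,1$ according as $v_2(n)$ is $0$, $1$, $2$ or at least $3$. The table gives $e_{\mathrm{PGL}_2(7)}=e_A+168r$. For even $n$ we have $e_A(n)=8e_F(n)$. Therefore
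$$e_{\mathrm{PGL}_2(7)}=e_A\cdot(1+21r/e_F).\tag{4}$$

Let $P\le\mathrm{GL}_2(\mathbb C)$ be generated by a real rotation $\rho$ of order 8, a real reflection $\sigma$ and the scalar $i$. Its 32 elements are
$$\rho^k,\qquad i\rho^k,\qquad \rho^k\sigma,\qquad i\rho^k\sigma\qquad(k\in\mathbb Z/8),$$
and their squares are $\rho^{2k}$, $\rho^{2k+4}$, $1$ and $\rho^4$ respectively. The elements with $k$ even form a subgroup $P_0$ of index 2, with $e_{P_0}(2)=8$ and $e_{P_0}(4)=16$. The other coset has 4 elements of order 2, 4 of order 4 and 8 of order 8.

Consider the following groups $B_j$ with subgroups $K_j$ of index 2. Here $D_8$ is dihedral of order 8.

| $B_j$ | $K_j$ | $e_{B_j\setminus K_j}(n)/e_{K_j}(n)$ for even $n$ |
|---|---|---|
| $\mathrm{AGL}_1(7)$ | $F$ | $7\gcd(n,3)/e_F(n)$ |
| $S_3$ | $C_3$ | $3/\gcd(n,3)$ |
| $D_8$ | $C_2\times C_2$ | $1/2$ if $v_2(n)=1$, otherwise $1$ |
| $P$ | $P_0$ | $1/2$ if $v_2(n)\le2$, otherwise $1$ |

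The first row holds because $\mathrm{AGL}_1(7)\setminus F$ consists of 7 involutions and 14 elements of order 6. The product of the last column is $21r(n)/e_F(n)$.

Let $B$ be the fibre product of the four maps $B_j\to B_j/K_j\cong C_2$. It is solvable. It contains $K=\prod K_j$, of order $4032$, with index 2. Every element of $B\setminus K$ has even order, so for all $n$
$$e_B=e_K\cdot(1+21r/e_F).$$
Comparing with (4) gives $e_Ae_B=e_{\mathrm{PGL}_2(7)}e_K$. Thus the solvable group $A\times B$ and the nonsolvable group $\mathrm{PGL}_2(7)\times K$ have the same order type. Their order is $336\cdot4032=1\,354\,752$. ∎

## 4. Changing one value of $e_G$

**Proposition 1.** *Let $m$ be a positive integer such that $q-1\mid m$ for every prime $q\mid m$. Let $n\mid m$ with $\gcd(n,m/n)>1$. There is a positive integer $D$, all of whose prime factors divide $m$ but not $n$, with the following property. For every $x\in\mathcal U_D$ there are metabelian groups $J,J'$ of exponent dividing $m$ such that*
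$$e_J(n)=x\,e_{J'}(n),\qquad e_J(k)=e_{J'}(k)\quad\text{for all }k\mid m,\ k\ne n.$$

*Proof.* Let $q$ be the least prime with $0<v_q(n)<v_q(m)$. Put $j=v_q(n)$ and $I=\{k\mid m:v_q(k)=j\}$.

Let $\mathcal M$ be the multiplicative group of functions $e_J/e_{J'}$ on the divisors of $m$, where $J,J'$ are metabelian of exponent dividing $m$.

For a metabelian group $Z$ of exponent dividing $m$ and a surjective homomorphism $\chi:Z\to\mathbb F_q$, put
$$a=e_{\ker\chi},\qquad b=e_{Z\setminus\ker\chi}.$$
Let $\mathcal R\subseteq\mathbb Q^I$ be the set of all restrictions $r=(b/a)|_I$. Taking $Z=C_q$ shows that the constant function $q-1$ lies in $\mathcal R$.

**Step 1. For $r\in\mathcal R$, the function equal to $1+r$ on $I$ and to $1$ elsewhere lies in $\mathcal M$.**

Let $Z^{(i)}$ be the fibre product of $\chi$ and a surjection $C_{q^i}\to\mathbb F_q$. Then
$$e_{Z^{(i)}}(k)=\gcd(k,q^{i-1})\bigl(a(k)+[q^i\mid k]\,b(k)\bigr).$$
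Take $J=Z^{(j)}\times C_{q^j}$ and $J'=Z^{(j+1)}\times C_{q^{j-1}}$.

**Step 2. The set $\mathcal R$ is closed under addition.**

The wreath product $P=(\mathbb Z/q^j)^q\rtimes\mathbb F_q$ is metabelian of exponent $q^{j+1}$. Map it onto $\mathbb F_q^2$ by $(v,t)\mapsto(s,t)$, where $s=\sum v_i \bmod q$. If $t\ne0$, then $(v,t)^q$ is the constant vector with entries $\sum v_i$. So for $k\in I$ we have $(v,t)^k=1$ if and only if $st=0$.

Given $(Z_1,\chi_1)$ and $(Z_2,\chi_2)$, form the fibre product of $Z_1\times Z_2$ and $P$ over $\mathbb F_q^2$, and take $\chi=\chi_1+\chi_2$. Up to the common factor $|P|/q^2$, on $I$ we get $a=a_1a_2$ and $b=b_1a_2+a_1b_2$. Hence $r=r_1+r_2$.

**Step 3. The set $\mathcal R$ spans $\mathbb Q^I$.**

Raising to a power coprime to $m$ permutes the solutions of $z^k=1$. So the solutions outside $\ker\chi$ are equidistributed over the nonzero values of $\chi$. The fibre product of $\chi_1$ and $\chi_2$ therefore gives $r_1r_2/(q-1)\in\mathcal R$. Thus the span of $\mathcal R$ is an algebra containing the constants.

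Let $m'=m/q^{v_q(m)}$. The group $C_{m'}\wr C_q$, with its projection to $C_q$, gives
$$r(k)=(q-1)\bigl(m'/\gcd(k,m')\bigr)^{q-1}.$$
This function is injective on $I$, so polynomials in it give all of $\mathbb Q^I$.

Now write $q-1=cg$, where every prime factor of $c$ divides $n$ and $\gcd(g,n)=1$. By minimality of $q$, each prime $\ell\mid c$ satisfies $v_\ell(n)=v_\ell(m)\ge v_\ell(c)$. Hence $cq\mid n$.

**Step 4. Every sufficiently large multiple of $g$ equals $r(n)$ for some $r\in\mathcal R$.**

Let $\mathcal O=\mathbb Z_q[\zeta]$, where $\mathbb Z_q$ denotes the $q$-adic integers and $\zeta$ is a primitive $q$-th root of unity. This domain contains a cyclic group $\mu$ of roots of unity of order $cq$. Put $M=\mathcal O/q^j(1-\zeta)\mathcal O$. Then $q^{j+1}M=0$ and $|nM|=q$.

Choose $t\ge1$ with $gt\equiv1\pmod c$. Let $Z=M^t\rtimes\mu$, with $\chi$ induced by a surjection $\mu\to\mathbb F_q$. For $1\ne z\in\mu$ we have $1+z+\dots+z^{|z|-1}=0$, so all elements of the coset $M^tz$ have order $|z|$. Thus the exponent of $Z$ divides $m$, and
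$$r(n)=\frac{c(q-1)}{c-1+q^{-t}}=\frac{cgq^t}{q^t-g(1+q+\dots+q^{t-1})}.$$
The last denominator is positive and congruent to $1-gt\equiv0$ modulo $c$. So $gq^t$ is a positive integer multiple of $r(n)$, and by Step 2 it is itself a value at $n$. The number $gc=q-1$ is also such a value. Since $\gcd(c,q^t)=1$, Step 2 proves the claim.

**Conclusion.** By Steps 2 and 3, there are $r^+,r^-\in\mathcal R$ that agree away from $n$, with $D_0=r^+(n)-r^-(n)>0$. After multiplying both by a positive integer, we may assume that $D_0$ and $r^-(n)$ are integers divisible by $g$.

Let $\Gamma$ be the group of values $f(n)$, where $f\in\mathcal M$ equals $1$ away from $n$. Apply Step 1 to $r+r^+$ and $r+r^-$, with $r$ from Step 4. This gives $(s+D_0)/s\in\Gamma$ for all large integers $s\equiv1\pmod g$. By telescoping, $s/s'\in\Gamma$ whenever $s,s'$ are large, $s\equiv1\pmod g$ and $s\equiv s'\pmod{D_0}$.

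Let $D$ be the largest divisor of $D_0$ composed of primes dividing $g$. Then $g\mid D$, and the prime factors of $D$ divide $m$ but not $n$. Write $x\in\mathcal U_D$ as $x_1/x_2$ with positive integers $x_1\equiv x_2\equiv1\pmod D$. Choose a large integer $w$ with $w\equiv1\pmod D$ and $w\equiv0\pmod{D_0/D}$. Taking $s=x_1w$ and $s'=x_2w$ gives $x\in\Gamma$. ∎

## 5. Weighted abelian groups

Theorem A is trivial for $N=1$. From now on fix $N$ of order $h>1$, and put
$$X=N\times C_h,\qquad Y=C_h\times C_h.$$
Both groups have order $h^2$. In both, the element orders are exactly the divisors of $h$.

We will build extensions of $X$ and $Y$ in which the counts (2) compensate for the ratios $o_X(d)/o_Y(d)$. This section shows that any ratios can be achieved.

### 5.1. Admissible functions

For a finite-dimensional $\mathbb QK$-module $U$, put $f_U(k)=\dim C_U(k)$.

**Lemma 2.** *The function $f_U$ determines $U$. The functions $f_U$ span the space $\mathcal F$ of functions $K\to\mathbb Q$ whose value at $k$ depends only on the conjugacy class of $\langle k\rangle$.*

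*Proof.* The characters of $\mathbb QK$-modules lie in $\mathcal F$. They span it, because the permutation characters on the cosets of cyclic subgroups form a triangular system (Artin; see [4, §13.1]). Averaging over $\langle k\rangle$ is a triangular operator on $\mathcal F$ with nonzero diagonal entries $\varphi(|k|)/|k|$. It is therefore invertible, and it sends the character of $U$ to $f_U$. ∎

Let $p\mid h$ be prime, and let $E$ be a finite $\mathbb F_p$-vector space. Call $u:E\to\mathbb Z$ *homogeneous* if $u(\lambda a)=u(a)$ for all $\lambda\in\mathbb F_p^\times$. Call a homogeneous $u$ *admissible* if, for each $Z\in\{X,Y\}$ and each $d\mid h$, the function
$$(z,a)\longmapsto[\,|z|=d\,]\,u(a)$$
on $Z\times E$ has the form $f_U-f_{U'}$.

Sums of admissible functions are admissible, as are their pullbacks along linear maps. By Lemma 2, every homogeneous function has an admissible positive multiple.

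The homogeneous functions on $\mathbb F_p^6$ form a finitely generated group. So we can fix an integer $L\ge1$ such that, for all primes $p\mid h$:

> If $u$ is a homogeneous function of at most six linear forms on an $\mathbb F_p$-space, then $Lu$ is admissible.

Let $\pi$ be the set of all primes that are at most $2^L+h$.

### 5.2. Networks

Fix a prime $p\mid h$ for the rest of this section. A *$p$-network* is a triple $(A,M,u)$ consisting of

* a finite abelian $\pi$-group $A$;
* a finite module $M=\bigoplus_{q\in\pi}M_q$, where $M_q$ is an $\mathbb F_qA$-module;
* a family $u=(u_q)_{q\in\pi}$ of admissible functions on $A/pA$, also regarded as functions on $A$.

Components that we do not specify are zero. For $\tau\subseteq\pi\setminus\{p\}$, give each $\tau'$-element $a\in A$ the *weight*
$$w_\tau(a)=\prod_{q\in\tau}\frac{q^{u_q(a)}}{|C_{M_q}(a)|},$$
and give all other elements weight $0$. Let $W(\tau)>0$ be the total weight.

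The *product* of two networks is $(A_1\times A_2,\ M_1\oplus M_2,\ u_1+u_2)$. Its weights are the products of the weights of the factors.

**Proposition 3.** *Let $f$ be a positive rational function on the set of nonempty subsets of $\pi\setminus\{p\}$. There are $p$-networks $(A,M,u)$ and $(A,M,u')$, with the same $A$ and $M$, whose total weights satisfy $W(\tau)/W'(\tau)=f(\tau)$ for all such subsets $\tau$.*

The proof occupies the rest of this section. Its operations are modelled on the series and parallel composition of interactions in the Potts model.

### 5.3. Gadgets

A *gadget* is a $p$-network together with a surjective homomorphism $\chi:A\to\mathbb F_p$, called its *output*. For $\tau\subseteq\pi\setminus\{p\}$, let $m(i)$ be the total weight of $\chi^{-1}(i)$.

Every fibre of $\chi$ contains a $p$-element, so $m(i)>0$. Multiplication by integers coprime to $|A|$ preserves weights, so $m(i)=m(1)$ for all $i\ne0$. Define the *bias at $\tau$* to be
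$$y=\frac{m(0)-m(1)}{m(0)+(p-1)m(1)}\in\mathbb Q\cap(-1,1).$$
If the weights are normalised to a probability measure on $A$, then the law of $\chi$ is
$$(1-y)\cdot(\text{uniform})+y\cdot(\text{point mass at }0).$$
Biases multiply when independent variables with such laws are added. So the product of two gadgets, with output $\chi_1+\chi_2$, has bias $y_1y_2$.

Fix a nonempty $\tau\subseteq\pi\setminus\{p\}$, and let $S$ be the set of all biases at $\tau$. It is closed under multiplication. For $q\in\tau$ put
$$\theta_q=\frac{q^L-1}{q^L+p-1},\qquad\alpha_q=\frac{p-1}{p^2}\,\theta_q.$$
The gadget with $A=\mathbb F_p$, $\chi=\mathrm{id}$ and $u=0$ has bias $0$. Taking instead $u_q(a)=L[a=0]$ gives the *basic $q$-gadget*. It has bias $\theta_q$ at sets containing $q$, and bias $0$ at all other sets. So $0,\theta_q\in S$.

**Lemma 4.** *If $q\in\tau$ and $y_1,y_2\in S$, then $\alpha_q(y_1+y_2)\in S$.*

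*Proof.* Take the product of the two networks and of $\mathbb F_p^4$, with coordinates $s_1,s_2,t,\chi$ on the last factor. Define
$$\xi=\begin{cases}\chi_1&\text{if }s_1\ne0,\ s_2=0,\\ \chi_2&\text{if }s_1=0,\ s_2\ne0,\\ t&\text{otherwise.}\end{cases}$$
Add $L[\chi=\xi]$ to $u_q$. This is admissible, since $[\chi=\xi]$ is a homogeneous function of six linear forms. Use $\chi$ as the output.

For fixed values of the other coordinates, the new factor in the weight sums over $\chi$ to the constant $q^L+p-1$. So the joint law of the other coordinates is unchanged, and $\xi$ has bias $(p-1)(y_1+y_2)/p^2$. The variable $\chi-\xi$ is independent of $\xi$ and has bias $\theta_q$. ∎

If $S$ is closed under $(y_1,y_2)\mapsto\alpha(y_1+y_2)$ for some $\alpha$, then induction on $k$ gives
$$j\alpha^k\theta_q\in S\qquad(q\in\tau,\ k\ge0,\ j=0,1,\dots,2^k).\tag{5}$$

**Lemma 5.** *For every prime $\ell$ there is $y\in S$ with $v_\ell(y)<0$.*

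*Proof.* There are four cases.

**Case 1: $\ell\in\tau$.** Take $A=\mathbb F_p^{\,\ell}$, with the first coordinate as output. Let $u_\ell$ be an admissible function that vanishes on the vectors with exactly one nonzero coordinate and is a positive constant elsewhere. Modulo $\ell$ we have $m(1)\equiv1$ and $m(0)\equiv(\ell-1)(p-1)\equiv1-p$. So the denominator of the bias is divisible by $\ell$, while its numerator is congruent to $-p\not\equiv0$.

**Case 2: $\ell\in\pi\setminus\tau$.** Choose $q\in\tau$ and a power $Q>1$ of $q$ with $Q\equiv1\pmod{p\ell}$. Let $c$ be the largest divisor of $Q-1$ with no prime factors other than $p$ and $\ell$. Let $A\le\mathbb F_Q^\times$ have order $c$ and act on $M_q=\mathbb F_Q^{\,t}$ by scalars. Choose any output.

The identity has weight $Q^{-t}$, and all other elements have weight $1$. So
$$y=\frac{Q^{-t}-1}{Q^{-t}-1+c}=\frac{-k}{Q^t-k},\qquad\text{where } k=\frac{Q^t-1}{c}\equiv t\,\frac{Q-1}{c}\pmod\ell.$$
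Since $\ell\nmid(Q-1)/c$, we can choose $t\ge1$ with $k\equiv1\pmod\ell$. Then $v_\ell(y)<0$.

**Case 3: $\ell\notin\pi$ and $2\in\tau$.** Put $Q=2^L$. As $\ell>Q+p$, the numbers $p$, $p-1$, $Q$, $Q-1$, $\theta_2$ and $\alpha_2$ are $\ell$-adic units. By (5), $S$ contains $\ell$-integral elements in every residue class modulo $\ell$.

Adding $L[\chi=0]$ to $u_2$ multiplies $m(0)$ by $Q$. This replaces a bias $y$ by
$$\frac{Q-1+\bigl(Q(p-1)+1\bigr)y}{Q+p-1+(p-1)(Q-1)y}.$$
Choose an $\ell$-integral $y\in S$ for which the denominator vanishes modulo $\ell$. The numerator does not vanish, because this fractional linear map has determinant $p^2Q$.

**Case 4: $\ell\notin\pi$ and $2\notin\tau$.** Choose $q\in\tau$. Then $q<\ell$ are odd primes, so $q\not\equiv0,\pm1\pmod\ell$.

Consider triples $(B,M,\psi)$, where $B$ is an elementary abelian $2$-group, $M$ is a finite $\mathbb F_qB$-module, and $\psi:B\to\mathbb F_2$ is a surjective homomorphism. Put
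$$m_i=\sum_{\psi(b)=i}|C_M(b)|^{-1},\qquad r=\frac{m_1}{m_0},\qquad\phi(r)=\frac{1-r}{1+r}.$$
Let $\Omega$ be the set of all these ratios $r$. The sign module of $C_2$ gives $q\in\Omega$. Fibre products over $\mathbb F_2$ show that $\Omega$ is closed under multiplication. Direct products, with $\psi=\psi_1+\psi_2$, show that $\phi(\Omega)$ is closed under multiplication.

Let $\Omega_1$ and $\Omega_2$ be the sets of residues modulo $\ell$ of the $\ell$-adic units in $\Omega$ and in $\phi(\Omega)$ respectively. They contain the residues of $q$ and $\phi(q)$, so both are subgroups of $\mathbb F_\ell^\times$. The map $\phi$ induces an involution of $\mathbb P^1(\mathbb F_\ell)$ that preserves $\{0,\infty,1,-1\}$. Hence it maps $\Omega_1\setminus\{\pm1\}$ bijectively onto $\Omega_2\setminus\{\pm1\}$.

We claim that $-1\in\Omega_1$. Otherwise $k=|\Omega_1|$ is odd and $1<k<\ell$. The elements of $\Omega_1\setminus\{1\}$ are the roots of $1+x+\dots+x^{k-1}$. Evaluating this polynomial at $1$ and $-1$ gives $\prod(1-r)=k$ and $\prod(1+r)=1$, where the products run over these roots. The elements of $\Omega_2\setminus\{\pm1\}$ pair off with their inverses. Therefore, in $\mathbb F_\ell$,
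$$1=\prod_{t\in\Omega_2\setminus\{\pm1\}}t=\prod_{r\in\Omega_1\setminus\{1\}}\frac{1-r}{1+r}=k.$$
This is a contradiction, and the claim follows.

So some $r\in\Omega$ has $v_\ell(\phi(r))<0$. If $p=2$, then $\phi(r)\in S$ and we are done.

Suppose $p$ is odd. Since $\phi(\Omega)$ is closed under powers and $1+r=2/(1+\phi(r))$, there are $r\in\Omega$ with $v_\ell(1+r)$ arbitrarily large. Put $Q=q^{p-1}$, so that $2p\mid Q-1$.

Given $(B,M,\psi)$ with ratio $r$, let $A=B\times\mathbb F_p$, with the second projection $\chi$ as output. Let $M_q=M\oplus\mathbb F_Q^{\,t}$, where $A$ acts on the second summand by scalars through
$$(\psi,\chi):A\to\mathbb F_2\times\mathbb F_p\hookrightarrow\mathbb F_Q^\times.$$
Then $m(0)=m_0(Q^{-t}+r)$ and $m(1)=m_0(1+r)$, so
$$y=\frac{Q^{-t}-1}{Q^{-t}-1+p(1+r)}.$$
Since $Q$ is an $\ell$-adic unit of infinite order, the closure of $\{Q^{-t}:t\ge1\}$ is an open subgroup of $\mathbb Z_\ell^\times$. First choose $r$ so that $1-p(1+r)$ lies in this subgroup. Then choose $t$ so that the denominator of $y$ has larger valuation than $p(1+r)$. The numerator then has the same valuation as $p(1+r)$, so $v_\ell(y)<0$. ∎

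### 5.4. Proof of Proposition 3

Consider the functions $W/W'$ arising from pairs of networks with the same $A$ and $M$. They form a group $\mathcal G$: we multiply by taking products of networks, and invert by exchanging $u$ and $u'$.

Fix a nonempty $\tau$. Let $\Gamma$ be the group of values $f(\tau)$, where $f\in\mathcal G$ satisfies $f(\sigma)=1$ for all $\sigma\not\supseteq\tau$. It suffices to show that $\Gamma=\mathbb Q_{>0}$. We can then prescribe the values one set at a time, in order of increasing size, without changing those already fixed.

**Step 1. There is a rational $\kappa>0$ with $1+\kappa S\subseteq\Gamma$.**

Fix $q\in\tau$. Take a gadget with bias $y$ at $\tau$, and form its product with the basic $q'$-gadgets for all $q'\in\tau$. The result $(A,M,u,\chi)$ has bias $y\prod_{q'\in\tau}\theta_{q'}$ at $\tau$, and bias $0$ at every $\sigma\not\supseteq\tau$.

Pass to $A\times\mathbb F_p$, with new coordinate $t$. Define two networks by adding to $u_q$ either $L[\chi=0]$ or $L[t=0]$. At a set $\sigma$ not containing $q$, their total weights agree. If $q\in\sigma$ and $\chi$ has bias $y_\sigma$ at $\sigma$, the ratio of their total weights is
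$$\frac{p+(q^L-1)\bigl(1+(p-1)y_\sigma\bigr)}{q^L+p-1}=1+(p-1)\theta_q\,y_\sigma.$$
So we may take $\kappa=(p-1)\theta_q\prod_{q'\in\tau}\theta_{q'}$.

**Step 2. For each prime $\ell$ there are a positive integer $b$ divisible by $\ell$ and a rational $\delta>0$ such that $\delta z\in S$ for all $z\in\mathbb Z[1/b]\cap[b,2b)$.**

Take $y$ from Lemma 5. Put $\alpha=\alpha_qy^{2s}$, with $s$ so large that $v_\ell(\alpha)<0$. Then $0<\alpha<1/2$, and $S$ is closed under $(y_1,y_2)\mapsto\alpha(y_1+y_2)$. Write $\alpha=a/b$ in lowest terms, so that $\ell\mid b$ and $0<2a<b$.

Choose $k$ with $2^k\ge2b$, and put $\delta=\alpha^{k+1}\theta_q$. By (5),
$$\delta z\in S\ \Longrightarrow\ \delta(j+\alpha z)=\alpha(j\alpha^k\theta_q+\delta z)\in S\qquad(j=0,1,\dots,2b).\tag{6}$$

We prove the claim for $z\in b^{-i}\mathbb Z\cap[b,2b)$ by induction on $i$. The case $i=0$ follows from (6) and $0\in S$.

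Let $i\ge1$. The interval $(z-2a,\,z-a]$ contains $a$ consecutive integers, all between $0$ and $2b$. Since $\gcd(a,b)=1$, one of them, $j$, satisfies $a\mid b^i(z-j)$. Then $z'=(z-j)/\alpha$ lies in $b^{-(i-1)}\mathbb Z\cap[b,2b)$, and $z=j+\alpha z'$. The induction hypothesis and (6) give $\delta z\in S$.

**Step 3. For each prime $\ell$ there is $D$ with $\ell\nmid D$ and $\mathcal U_D\subseteq\Gamma$.**

Take $b$ and $\delta$ from Step 2. Let $D$ be the largest divisor of the numerator of $\kappa\delta$ that is coprime to $b$. Then $\ell\nmid D$ and $D\,\mathbb Z[1/b]\subseteq\kappa\delta\,\mathbb Z[1/b]$.

Let $\Lambda$ be the set of positive elements of $1+D\,\mathbb Z[1/b]$. It is closed under multiplication and dense in $\mathbb R_{>0}$. By Steps 1 and 2, $\Gamma$ contains $\Lambda\cap(\beta,\gamma)$, where $\beta=1+\kappa\delta b$ and $\gamma=1+2\kappa\delta b$.

Suppose $x,x'\in\Lambda$ and $1\le x/x'<\gamma/\beta$. By density there is $w\in\Lambda$ with $xw,x'w\in(\beta,\gamma)$, so $x/x'\in\Gamma$. By density again, every $x\in\Lambda$ with $x\ge1$ is reached from $1$ by finitely many such steps. So $\Gamma$ contains every positive integer congruent to $1$ modulo $D$, and hence contains $\mathcal U_D$.

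The integers $D$ from Step 3 have no common prime factor, so finitely many of them have greatest common divisor $1$. By (3), $\Gamma=\mathbb Q_{>0}$. ∎

## 6. Proof of Theorem A

We first recall reduction modulo a prime $q$. Given a $\mathbb QK$-module $U$, choose a $K$-invariant lattice, reduce it modulo $q$, and let $\overline U$ be the direct sum of the composition factors. We use three standard facts.

* The module $\overline U$ does not depend on the lattice (Brauer–Nesbitt; see [4, §15.2]).
* If $q\nmid|k|$, then $\dim C_{\overline U}(k)=f_U(k)$.
* The operation $U\mapsto\overline U$ commutes with restriction to normal subgroups, since such restriction preserves semisimplicity (Clifford).

### The construction

Throughout, $Z$ denotes either $X$ or $Y$, and $d$ runs over the divisors of $h$ greater than $1$.

For each $d$ choose a prime $p_d\mid d$. Proposition 3 gives $p_d$-networks $(A_d,M_d,u_d^X)$ and $(A_d,M_d,u_d^Y)$ whose total weights satisfy
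$$o_X(d)\,W_d^X(\tau)=o_Y(d)\,W_d^Y(\tau)\qquad(\emptyset\ne\tau\subseteq\pi\setminus\{p_d\}).\tag{7}$$
Put $E_d=A_d/p_dA_d$ and $A=\prod_dA_d$.

The regular module of a group $K$ has $f(k)=|K|/|k|$, and every $\mathbb QK$-module is a direct summand of a multiple of it. So admissibility gives, for one sufficiently large integer $T$ and all $Z$, $d$ and $q\in\pi$, a $\mathbb Q[Z\times E_d]$-module $U^Z_{d,q}$ with
$$f_{U^Z_{d,q}}(z,a)=\frac{Th^2|E_d|}{\operatorname{lcm}(|z|,|a|)}-[\,|z|=d\,]\,u^Z_{d,q}(a).\tag{8}$$
Since $d>1$, the last term vanishes at $z=1$. By Lemma 2, the modules $U^X_{d,q}$ and $U^Y_{d,q}$ have isomorphic restrictions to $E_d$.

Reduce $U^Z_{d,q}$ modulo $q$. For $s\ge1$ define $(Z\times A)$-modules
$$V^Z=\bigoplus_d\Bigl(M_d\oplus\bigoplus_{q\in\pi}\overline{U^Z_{d,q}}\Bigr),\qquad V_s^Z=V^Z\oplus\bigoplus_{q\in\pi}(\mathbb F_qZ)^s.$$
The group $Z\times A$ acts on the three kinds of summand through its quotients $A_d$, $Z\times E_d$ and $Z$ respectively. By the facts above, $V^X\cong V^Y$ as $A$-modules. Put
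$$G_s^Z=V_s^Z\rtimes(Z\times A).$$

The groups $G_s^X$ and $G_s^Y$ have the same order. Their exponents divide $h\,|A|\prod_{q\in\pi}q$, which does not depend on $s$. Let $m$ be the product of this number and $\prod_{q\in\pi}(q-1)$. Since $\pi$ consists of all primes up to a bound, the set of prime divisors of $m$ is $\pi$. So $m$ satisfies the hypothesis of Proposition 1.

Write $e^Z_s$ for $e_{G^Z_s}$.

### Claim 1. If $n\mid m$ and $\gcd(n,m/n)=1$, then $e^X_s(n)=e^Y_s(n)$.

Let $\tau=\{q\in\pi:q\nmid n\}$. Then $e^Z_s(n)$ is the number of $\tau'$-elements of $G_s^Z$. The two groups have the same order, so we may assume $\tau\ne\emptyset$.

Let $z\in Z$ be a $\tau'$-element of order $k$. By (2) and (8), the number of $\tau'$-elements of $G_s^Z$ that project to $z$ is
$$|V_s^Z|\,\prod_{q\in\tau}q^{-sh^2/k}\,\prod_d\Phi_d^Z(k),$$
where
$$\Phi_d^Z(k)=\sum_{a}\ \prod_{q\in\tau}|C_{(M_d)_q}(a)|^{-1}\;q^{\,[k=d]\,u^Z_{d,q}(a)\,-\,Th^2|E_d|/\operatorname{lcm}(k,|\bar a|)}.$$
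Here $a$ runs over the $\tau'$-elements of $A_d$, and $\bar a$ is the image of $a$ in $E_d$.

If $d\ne k$, then $\Phi_d^X(k)=\Phi_d^Y(k)$.

If $d=k$, then $p_d\mid k$. Hence $p_d\notin\tau$, and $\operatorname{lcm}(k,|\bar a|)=k$ for every $a$. So $\Phi_k^Z(k)$ equals $W_k^Z(\tau)$ times a factor independent of $Z$.

Now sum over the $o_Z(k)$ elements $z$ of order $k$. For $k>1$ the result is independent of $Z$ by (7). For $k=1$ it is independent of $Z$ because no $d$ equals $1$. Summing over $k$ proves the claim.

### Claim 2. If $n\mid m$, $\ell\in\pi$ and $\ell\nmid n$, then $e^Y_s(n)/e^X_s(n)\to1$ $\ell$-adically as $s\to\infty$.

The elements of $G_s^Z$ that project to $1\in Z$ form the subgroup
$$(V^Z\rtimes A)\times\bigoplus_{q\in\pi}(\mathbb F_qZ)^s.$$
Their contribution to $e^Z_s(n)$ is
$$e_{V^Z\rtimes A}(n)\prod_{q\in\pi,\ q\mid n}q^{sh^2}.$$
This positive integer does not depend on $Z$, and its $\ell$-adic valuation does not depend on $s$.

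Every other contribution comes from a coset $V_s^Z(z,a)$ with $z\ne1$ and $(z,a)^n=1$. Applying (1) to the summand $(\mathbb F_\ell Z)^s$ shows that this contribution is divisible by $\ell^{\,sh^2(1-1/|z|)}$, and hence by $\ell^s$. This proves the claim.

### End of the proof

For each $n\mid m$ with $\gcd(n,m/n)>1$, let $D_n$ be the integer given by Proposition 1. It does not depend on $s$, and its prime factors lie in $\pi$ and do not divide $n$. By Claim 2 we can fix $s$ so large that
$$x_n=e^Y_s(n)/e^X_s(n)\in\mathcal U_{D_n}$$
for all these finitely many $n$. Let $J_n,J_n'$ be the groups given by Proposition 1 for $x_n$, and put
$$H=G_s^X\times\prod_nJ_n,\qquad G=G_s^Y\times\prod_nJ_n'.$$
Both groups have exponent dividing $m$. By Claim 1 and the choice of the $x_n$, the functions $e_H$ and $e_G$ agree on all divisors of $m$. Hence $o_H=o_G$.

The group $G$ is metabelian, because $Y\times A$ is abelian and the $J_n'$ are metabelian. Since $X=N\times C_h$, we have $H=R\rtimes N$, where
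$$R=\bigl(V_s^X\rtimes(C_h\times A)\bigr)\times\prod_nJ_n$$
is metabelian. This proves Theorem A. ∎

## References

[1] E. I. Khukhro and V. D. Mazurov (eds.), *Unsolved Problems in Group Theory. The Kourovka Notebook*, arXiv:1401.0300.

[2] P. Müller, *A note about solvable and non-solvable finite groups of the same order type*, arXiv:2408.07732 (2024).

[3] P. Piwek, *Solvable and nonsolvable finite groups of the same order type*, Algebra & Number Theory **19** (2025), no. 8, doi:10.2140/ant.2025.19.1663; arXiv:2403.02197.

[4] J.-P. Serre, *Linear Representations of Finite Groups*, Graduate Texts in Mathematics 42, Springer, 1977.

[5] A. V. Vasil'ev, *Arithmetic invariants for finite simple and related groups*, arXiv:2608.12783 (2026).
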